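\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[itemize]{itemsep=0pt}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\dep}{\mathsf{dep}}
\newcommand{\Csf}{\mathsf{C}}
\newcommand{\Dsf}{\mathsf{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\mv}{\mathbf{m}}
\newcommand{\Cbb}{\mathbb{C}}
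\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\title{A Robust Quantum Lee--Yang Theorem on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the quantum Lee--Yang theorem is stable under weak few-body perturbations on every interaction graph. Let $H_0$ be a Lee--Yang (Suzuki--Fisher) Hamiltonian in a field $h>0$, such as a bipartite Heisenberg antiferromagnet in a staggered field. Let $V$ be a sum of $k$-body terms whose strength per qubit is below an explicit threshold, independent of the system size. We require \emph{no} sign, symmetry, or geometric locality of $V$. Then the partition function of $H_0+V$ is nonzero at \emph{every} temperature, even for non-Hermitian $V$. For Hermitian $V$, the ground state is unique and the spectral gap is at least $h$. On bounded-degree graphs, the partition function and the ground energy can then be approximated in deterministic polynomial time.

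The proof rests on two ingredients:
\begin{itemize}
\item A zero-free region in which \emph{any one} variable, but only one, may leave the polydisc. At a zero on its boundary, first derivatives control all higher derivatives.
\item A maximum principle in imaginary time, showing that the field pushes such a zero outward faster than the other terms pull it inward.
\end{itemize}
The ground state also keeps the Lee--Yang property, and for this conclusion our threshold is optimal up to a factor depending only on $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A quantum spin system on $n$ qubits is described by a Hamiltonian $H$, which is a sum of few-body terms. Three questions govern its equilibrium behavior:
\begin{itemize}
\item \textsc{Zeros.} Does the partition function $\tr e^{-\beta H}$ stay nonzero under small complex changes of the parameters?
\item \textsc{Gap.} Is the ground state unique, with a spectral gap independent of $n$?
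\item \textsc{Computation.} Can the partition function and the ground energy be approximated efficiently?
\end{itemize}
At strong coupling and low temperature, answers that hold on all graphs are rare. One of the few classes for which they exist is that of \emph{Lee--Yang Hamiltonians}. These are two-body Hamiltonians in which a ferromagnetic $ZZ$ coupling dominates the transverse coupling on each pair (Definition~\ref{def:LY}). Up to local rotations, they include Heisenberg ferromagnets, bipartite Heisenberg antiferromagnets, and ferromagnetic transverse-field Ising models.

\paragraph*{Zeros.}
Lee and Yang \cite{LY52} proved that the partition function of an Ising ferromagnet is nonzero when the external field has positive real part. Asano \cite{Asa70} and Suzuki and Fisher \cite{SF71} extended this to quantum spins. Wong, Bravyi, Gosset, and Liu \cite{WBGL26} studied the underlying property of states, which we call the \emph{Lee--Yang property}: the generating polynomial of the amplitudes has no zero in the open unit polydisc.

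\paragraph*{Gap.}
Rayudu and Takahashi \cite{RT26} showed that a $Z$-field of strength $h$ opens a gap of at least $h/4$. Independently, Bravyi, Gosset, Liu, and Wong \cite{BGLW26} obtained the sharp bound $2h$, also allowing transverse fields.

\paragraph*{Computation.}
Harrow, Mehraban, and Soleimanifar \cite{HMS20} gave a quasi-polynomial algorithm for the partition function of anisotropic Heisenberg ferromagnets in a field. The gap bounds yield polynomial-time quantum algorithms for the ground energy, and \cite{BGLW26} asks what classical interpolation methods can achieve. Wei \cite{Wei26} treats spectral gaps and classical ground-state computation through generators of stability-preserving semigroups.

\subsection{Stability under Perturbations}\label{sec:stability}

The results above use the Lee--Yang condition exactly, and the condition is fragile. For example, the square-lattice antiferromagnet violates it once we add an arbitrarily weak antiferromagnetic coupling between next-nearest neighbors, or any three-body term. So they do not tell us whether zero-freeness and the gap hold in a neighborhood of the class whose size is independent of $n$. For classical spins at a fixed temperature, Ruelle's extension of the circle theorem \cite{Rue71} provides such robustness. Its direct quantum analogue fails in the Trotter limit (see Subsection~\ref{sec:overview}).

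For the gap, this is a case of a long-standing problem: to show that gapped ground states persist under weak extensive perturbations \cite{NS05,You23}. Table~\ref{tab:prior} lists the main settings where this is known. Each starts from a frustration-free or free-fermion system. A Lee--Yang Hamiltonian is in general neither.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Reference & Unperturbed system & Geometry\\
\hline
\cite{BDL08} & non-interacting spins & bounded-degree graphs\\
\cite{BHM10,MZ13} & frustration-free, local topological order & Euclidean lattices\\
\cite{Has19,DS19} & gapped free fermions & Euclidean lattices\\
\cite{DKLOR24,YL24} & families of LDPC stabilizer codes & bounded-degree graphs\\
This paper & Lee--Yang Hamiltonians in a field & arbitrary\\
\hline
\end{tabular}
\caption{Stability theorems for the spectral gap.}\label{tab:prior}
\end{table}

\subsection{Our Results}\label{sec:results}

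We settle the stability problem for Lee--Yang Hamiltonians in a field, on all interaction graphs. Let $H_0$ be such a Hamiltonian and let $V$ be a sum of terms on at most $k$ qubits each.
\begin{itemize}
\item $h>0$ is a lower bound on the $Z$-field of $H_0$ at each qubit.
\item $J\ge h$ is an upper bound on the total strength of $H_0$ at each qubit.
\item $\eps$ is an upper bound on the total norm of the terms of $V$ at each qubit.
\end{itemize}
The ratio $J/h$ may be arbitrarily large. The graph of $H_0$ may be an expander or have unbounded degree, and the supports of the terms of $V$ need not be related to it. Below, $c_k>0$ is an explicit constant depending only on $k$.

\begin{theorem}[Theorem~\ref{thm:zeros}, Informal]\label{thm:zeros-informal}
If $\eps\le c_kh(h/J)^{2k-2}$, then $\tr e^{-\beta(H_0+V)}\ne0$ for all $\beta\ge0$. Here $V$ need not be Hermitian.
\end{theorem}

Thus the free energy is analytic in every few-body coupling, with a radius independent of both the volume and the temperature.

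\begin{theorem}[Theorem~\ref{thm:gap}, Informal]\label{thm:gap-informal}
If $V$ is Hermitian and $\eps\le c_kh(h/J)^{k-1}$, then $H_0+V$ has a unique ground state and spectral gap at least $h$. The ground state has the Lee--Yang property.
\end{theorem}

For $k=2$ we get the lower bound $2h-65\sqrt{J\eps}$ on the gap, which reduces to the sharp bound of \cite{BGLW26} at $\eps=0$.

\begin{theorem}[Theorem~\ref{thm:algorithm}, Informal]\label{thm:algorithm-informal}
Fix $k$ and $J/h$. If $V$ is Hermitian and $\eps\le c_kh(h/J)^{2k-2}$, then $\ln\tr e^{-\beta(H_0+V)}$ can be computed deterministically to additive error $\xi$ in time quasi-polynomial in $n(1+\beta J)/\xi$. The time is polynomial if the interaction graph of $H_0+V$ has bounded degree.
\end{theorem}

Since the dependence on $\beta$ is polynomial, the algorithm also approximates the ground energy. We add two comments on the limits of these results.
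\begin{itemize}
\item \textbf{Thresholds.} A perturbation of strength $O(kh(h/J)^{k-1})$ can destroy the Lee--Yang property of the ground state (Proposition~\ref{prop:optimal}), so the full conclusion of Theorem~\ref{thm:gap-informal} has the right threshold. We do not know the optimal threshold for the gap alone, or for Theorem~\ref{thm:zeros-informal}.
\item \textbf{Vanishing field.} The exponent in Theorem~\ref{thm:algorithm-informal} grows with $J/h$. We do not obtain a polynomial-time classical algorithm at zero field.
\end{itemize}

\subsection{Proof Overview}\label{sec:overview}

We follow the zeros of the generating polynomial of $e^{-tH}\psi$ as $t$ grows. In time $\delta$, the field moves zeros outward by about $2h\delta$, while $V$ changes the polynomial by $O(\eps\delta)$. This is not enough to conclude. Indeed, subtracting $\eps\delta$ from $(1+z_1)(1+z_2)$ creates a zero at $z_1=z_2=-1+\sqrt{\eps\delta}$, and $\sqrt{\eps\delta}\gg h\delta$ for small $\delta$.

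\paragraph*{Room in One Variable.}
The obstacle is a zero at which all first derivatives vanish. To exclude it, we require the polynomial to be nonzero whenever all variables but one lie in a disc and the remaining one lies in a slightly larger disc. At a zero on the boundary of this region, every mixed derivative is then bounded by the first derivatives in the same variables (Lemma~\ref{lem:coefficients}). Hence $V$ moves this zero at a speed comparable to that of a weak field.

The requirement amounts to a bound on logarithmic derivatives. Maintaining such a bound, so that a second-order operator costs only a first-order shift, is the idea of the barrier method of Batson, Spielman, and Srivastava \cite{BSS12} and of Marcus, Spielman, and Srivastava \cite{MSS15}. Their arguments use real-rootedness. Our polynomials and perturbations are complex, and we use Julia's lemma instead.

\paragraph*{The Cost of the Room.}
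The Suzuki--Fisher theorem concerns the unit polydisc, and $H_0$ need not preserve our larger region. If the room has width $b$, treating the mismatch as a perturbation would cost order $J$, however small $b$ is. We show that a positive term in the evolution absorbs most of this cost, leaving $O(Jb)$ (Lemma~\ref{lem:H0}). The field pays for this when $b$ is a small multiple of $h/J$.

\paragraph*{From Zeros to the Theorems.}
For the gap we use an infinitesimal form of the diameter and Schwarz lemma argument of \cite{BGLW26}. For the partition function we let the region grow with time and apply Asano contraction \cite{Asa70}. The algorithm is Barvinok's interpolation \cite{Bar16}, with coefficients computed from connected sets as in \cite{BDL08,PR17}.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:estimates} studies zeros on the boundary of the region, and Section~\ref{sec:invariance} proves that zeros never enter it. Section~\ref{sec:applications} derives the three theorems.

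\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\ii=\sqrt{-1}$. The vector of Pauli matrices on qubit $i$ is $\sigma_i=(X_i,Y_i,Z_i)$, with $Z\ket0=\ket0$. For a matrix, $\|\cdot\|$ is the operator norm.

\paragraph*{Hamiltonians.}
We use the Suzuki--Fisher class in the form given in \cite{BGLW26}.

\begin{definition}[Lee--Yang Hamiltonian]\label{def:LY}
Let $0<h\le J$. An \emph{$(h,J)$-Lee--Yang Hamiltonian} is an operator
$$
H_0=-\sum_{i<j}\sigma_i^\top M_{ij}\sigma_j-\sum_ig_i\cdot\sigma_i,
\qquad M_{ij}=\begin{pmatrix}K_{ij}&0\\0&w_{ij}\end{pmatrix},
$$
where $K_{ij}\in\Rbb^{2\times2}$, $w_{ij}=w_{ji}\ge0$, and $g_i\in\Rbb^3$ satisfy the following for all $i,j$.
\begin{itemize}
\item $\|K_{ij}\|\le w_{ij}$.
\item The third coordinate $h_i$ of $g_i$ is at least $h$.
\item $|g_i|+\sum_{j\ne i}w_{ij}\le J$.
\end{itemize}
\end{definition}

A \emph{perturbation} is a sum $V=\sum_{\emptyset\ne S\subseteq[n]}V_S$, where $V_S$ is any operator on the qubits in $S$. For $\kappa\ge1$ define
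$$
\|V\|_\kappa=\max_{i\in[n]}\sum_{S\ni i}\kappa^{|S|-1}\|V_S\|.
$$
We call $V$ \emph{$k$-local} if $V_S=0$ for $|S|>k$. In that case $\|V\|_\kappa\le\kappa^{k-1}\eps$, where $\eps=\|V\|_1$. The singular value decomposition of $K_{ij}$ gives $\|\sigma_i^\top M_{ij}\sigma_j\|\le3w_{ij}$, and hence
\begin{equation}\label{eq:H0norm}
\|H_0\|_\kappa\le3\kappa J.
\end{equation}
Throughout, $H_0$ is an $(h,J)$-Lee--Yang Hamiltonian and $H=H_0+V$.

\paragraph*{The Bloch Sphere.}
For a unit vector $u\in\Rbb^3$, let $\ket u$ be a unit vector in $\Cbb^2$ with $\bra u\sigma\ket u=u$. Every nonzero one-qubit bra is a multiple of $\bra u$ for exactly one $u$, and we say that it \emph{represents} $u$. The \emph{depth} $\dep(u)\in[-\pi/2,\pi/2]$ is the angle from the north pole $e_3$ to $u$, minus $\pi/2$. We define the cap
$$
\Csf(a)=\{u:\dep(u)\le a\}.
$$
The point represented by $\bra0+z\bra1$ has \emph{coordinate} $z$. In this coordinate, $\Csf(a)$ is the closed disc of radius $R(a)=\tan(\pi/4+a/2)$.

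For $u=(u_1,\dots,u_n)$ put $\bra u=\bigotimes_i\bra{u_i}$. The \emph{generating polynomial} of an $n$-qubit vector $\psi$ is
$$
f_\psi(z)=\Bigl(\bigotimes_i(\bra0+z_i\bra1)\Bigr)\psi.
$$
If $u_i$ has coordinate $z_i$ for each $i$, then $\ip u\psi$ and $f_\psi(z)$ differ by a nonzero factor independent of $\psi$.

\paragraph*{Local Charts.}
Let $u$ have depth $\alpha\in[0,1]$ and longitude $\varphi$. Define
$$
\rv=(\cos\varphi,\sin\varphi,0),\qquad \tv=(-\sin\varphi,\cos\varphi,0),\qquad \nv=\sin\alpha\,\rv+\cos\alpha\,e_3.
$$
Then $u=\cos\alpha\,\rv-\sin\alpha\,e_3$, and $\nv,\tv$ are the unit tangents at $u$ pointing north and east. With $\vartheta=\pi/4+\alpha/2$, we fix the phases
$$
\ket u=\cos\vartheta\ket0+e^{\ii\varphi}\sin\vartheta\ket1,
\qquad
\ket{\bar u}=\sin\vartheta\ket0-e^{\ii\varphi}\cos\vartheta\ket1.
$$
These form an orthonormal basis, and $\bar u=-u$ has depth $-\alpha$. For $x\in\Cbb$, let $u(x)$ be the point represented by $\bra u+x\bra{\bar u}$.

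\begin{fact}\label{fct:chart}
The following holds.
\begin{itemize}
\item[(1)] $\bra u\sigma=u\bra u+\mv\bra{\bar u}$, where $\mv=\nv+\ii\tv$.
\item[(2)] $\dep(u(x))\le\alpha-\arcsin\dfrac{2\Re x}{1+|x|^2}$.
\item[(3)] If $u$ has coordinate $z$ and $\lambda\to1$, then the point with coordinate $\lambda z$ is $u(x)$ with $x=\frac12(1-\lambda)\cos\alpha+O((1-\lambda)^2)$.
\end{itemize}
\end{fact}
\begin{proof}
A direct computation gives $\bra u\sigma\ket{\bar u}=\nv+\ii\tv$, which is Item (1). It follows that $u(x)\cdot\nv=2\Re x/(1+|x|^2)$. The angle between $\nv$ and $e_3$ is $\alpha$, so Item (2) is the triangle inequality on the sphere. For Item (3), note that $u(x)$ has coordinate $z(1-x\cot\vartheta)/(1+x\tan\vartheta)$ and that $\cot\vartheta+\tan\vartheta=2/\cos\alpha$.
\end{proof}

\paragraph*{Julia's Lemma.}
We need the following classical special case.

\begin{fact}\label{fct:julia}
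Let $G$ be holomorphic near the closed right half-plane, with $\Re G\ge0$ there and $G(0)=0$. Then $G'(0)$ is real and nonnegative, and $|G(\lambda)|\le\lambda G'(0)$ for all $\lambda>0$. If $G\not\equiv0$, then $G$ has no zero in the open right half-plane.
\end{fact}
\begin{proof}
We have $\Re(G'(0)\zeta)\ge0$ whenever $\Re\zeta\ge0$, so $G'(0)\ge0$. If $G\not\equiv0$, then $\Re G>0$ on the open half-plane by the open mapping theorem. For $\lambda,t>0$, the Schwarz--Pick lemma gives
$$
\frac{|G(\lambda)+\overline{G(t)}|^2}{\Re G(\lambda)\cdot\Re G(t)}\le\frac{(\lambda+t)^2}{\lambda t}.
$$
Multiplying by $\Re G(t)$ and letting $t\downarrow0$ yields $|G(\lambda)|^2\le\lambda G'(0)\Re G(\lambda)$.
\end{proof}

\section{Estimates at a Boundary Zero}\label{sec:estimates}

This section concerns vectors only, and no Hamiltonian appears. A pair $(a,b)$ is \emph{admissible} if $0<b\le1$ and $0\le a\le b/3$. All pairs below are admissible.

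\subsection{Good and Critical Vectors}

\begin{definition}[Good and Critical Vectors]\label{def:good}
Let $\Dsf(a,b)$ be the compact set of tuples $u=(u_1,\dots,u_n)$ in which one entry has depth at most $b$ and all others have depth at most $a$.
\begin{itemize}
\item A vector $\psi$ is \emph{$(a,b)$-good} if $\ip u\psi\ne0$ for all $u\in\Dsf(a,b)$.
\item It is \emph{$(a,b)$-critical} if it is not good, but $\ip u\psi\ne0$ whenever one entry has depth strictly less than $b$ and all others have depth at most $a$.
\end{itemize}
\end{definition}

The minimum of $|\ip u\psi|$ over $\Dsf(a,b)$ is continuous in $(\psi,a,b)$, so being good is an open condition. The next lemma describes its limits.

\begin{lemma}\label{lem:limit}
Let $\psi_m$ be $(a_m,b_m)$-good. Assume $\psi_m\to\psi\ne0$ and that $(a_m,b_m)$ tends to an admissible pair $(a,b)$. Then $\psi$ is $(a,b)$-good or $(a,b)$-critical.
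\end{lemma}
\begin{proof}
Fix $i$ and fix $u_j\in\Csf(a_m)$ for $j\ne i$. Then $\ip u{\psi_m}=\ip{u_i}{\chi_m}$ for some nonzero $\chi_m\in\Cbb^2$. This function of $u_i$ has exactly one zero, whose depth exceeds $b_m$. Its modulus is $\|\chi_m\|\sin(\gamma/2)$, where $\gamma$ is the angle from $u_i$ to the zero. On $\Csf(a_m)$ we have $\gamma\ge b_m-a_m$. Changing the entries one at a time, we obtain
$$
\min_{u\in\Csf(a_m)^n}|\ip u{\psi_m}|\ge\sin^n\Bigl(\frac{b_m-a_m}2\Bigr)\max_{u\in\Csf(a_m)^n}|\ip u{\psi_m}|.
$$
This inequality passes to the limit. The bras indexed by $\Csf(a)^n$ span the dual space, so the limiting maximum is positive. Hence $\ip u\psi\ne0$ on $\Csf(a)^n$.

Now fix $u_j\in\Csf(a)$ for $j\ne i$, and approximate these points by points of $\Csf(a_m)$. The vectors $\chi_m$ converge to the corresponding vector $\chi$ for $\psi$, which we have just shown to be nonzero. So their zeros converge, and the zero of $u_i\mapsto\ip{u_i}\chi$ has depth at least $b$.
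\end{proof}

\begin{lemma}\label{lem:contact}
Every $(a,b)$-critical vector $\psi$ has a \emph{contact point}, that is, a tuple $u$ and a site $s\in[n]$ such that
$$
\ip u\psi=0,\qquad \dep(u_s)=b,\qquad\text{and}\qquad \dep(u_j)=a\ \text{ for all }j\ne s.
$$
\end{lemma}
\begin{proof}
Take a zero $u\in\Dsf(a,b)$. Since $\psi$ is critical, some entry $u_s$ has depth exactly $b$. For $y\in\Csf(a)^{[n]\setminus\{s\}}$ define
\begin{equation}\label{eq:F}
F(y)=\frac{\ip{u_s,y}\psi}{\ip{\bar u_s,y}\psi}.
\end{equation}
The denominator is nonzero because $\dep(\bar u_s)<b$. If $\Re x>0$, then $\dep(u_s(x))<b$ by Item (2) of Fact~\ref{fct:chart}, and so $F(y)+x\ne0$. Therefore
\begin{equation}\label{eq:ReF}
\Re F(y)\ge0\quad\text{for all }y\in\Csf(a)^{[n]\setminus\{s\}}.
\end{equation}
Suppose $\dep(u_j)<a$ for some $j\ne s$. As a function of the coordinate of $y_j$ alone, $F$ is holomorphic on a disc, satisfies \eqref{eq:ReF}, and vanishes at an interior point. By the open mapping theorem it vanishes identically. So we can move $u_j$ to depth $a$ and still have a zero. We do this for each such $j$ in turn.
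\end{proof}

\subsection{Local Coefficients}

Let $\psi$ be $(a,b)$-critical with contact point $(u,s)$. For $T\subseteq[n]$ put
$$
\bra{u^T}=\bigotimes_{i\in T}\bra{\bar u_i}\otimes\bigotimes_{i\notin T}\bra{u_i}
\qquad\text{and}\qquad
c_T=\frac{\ip{u^T}\psi}{\ip{u^{\{s\}}}\psi}.
$$
We write $c_i$ and $c_{ij}$ for $c_{\{i\}}$ and $c_{\{i,j\}}$. Note that $c_\emptyset=0$ and $c_s=1$.

\begin{lemma}\label{lem:coefficients}
The following holds at a contact point.
\begin{itemize}
\item[(1)] Each $c_i$ is real and nonnegative.
\item[(2)] $|c_{sj}|^2\le(4/b)\Re c_{sj}$ and $|c_{sj}|\le4/b$ for all $j\ne s$.
\item[(3)] $|c_T|\le2\,(12/b)^{|T|-1}\sum_{i\in T}c_i$ for all nonempty $T\subseteq[n]$.
\item[(4)] $\Re c_{ij}\ge0$ for all $i\ne j$.
\end{itemize}
\end{lemma}
\begin{proof}
Write
$$
\sum_{T\subseteq[n]}c_T\prod_{i\in T}x_i=P(x)+x_sA(x),
$$
where $P$ and $A$ are multi-affine in $(x_j)_{j\ne s}$. Then $P(0)=0$ and $A(0)=1$. Moreover, $P/A$ is the function \eqref{eq:F} at the points $y_j=u_j(x_j)$. These points lie in $\Csf(a)$ when $\Re x_j\ge0$. For $U\subseteq[n]\setminus\{s\}$ with indicator vector $\mathbf 1_U$, define
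$$
G_U(\zeta)=P(\zeta\mathbf 1_U)/A(\zeta\mathbf 1_U).
$$
By \eqref{eq:ReF}, Fact~\ref{fct:julia} applies to $G_U$, and $G_U'(0)=\sum_{j\in U}c_j$. Taking $U=\{j\}$ proves Item (1).

Next we use the room at a site $j\ne s$. Place $\bar u_s$ at site $s$, the bra $\bra{u_j}+x\bra{\bar u_j}$ at site $j$, and arbitrary points of $\Csf(a)$ at the other sites. Since $u_j,\bar u_j,\bar u_s\in\Csf(a)$, the overlap with $\psi$ has the form $A_0(1+cx)$ with $A_0\ne0$ and $c\ne0$. As $\psi$ is critical, the zero $u_j(-1/c)$ has depth at least $b$. Item (2) of Fact~\ref{fct:chart} gives
$$
\frac{2\Re c}{1+|c|^2}\ge\sin(b-a)\ge\sin\frac{2b}3\ge\frac b2.
$$
Consequently
\begin{equation}\label{eq:room}
|c|^2\le\frac4b\Re c\qquad\text{and}\qquad|c|\le\frac4b.
\end{equation}
Placing $u_i$ at each remaining site $i$ gives $c=c_{sj}$, which proves Item (2).

For Item (3) there are two cases.
\begin{itemize}
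\item \fbox{$s\in T$.} Start from $c_s=1$ and replace $u_j$ by $\bar u_j$ for one $j\in T\setminus\{s\}$ at a time. By \eqref{eq:room}, each step multiplies the modulus by at most $4/b$. So $|c_T|\le(4/b)^{|T|-1}c_s$.
\item \fbox{$s\notin T$.} Put $\lambda=b/4$ and let $U\subseteq T$. Raising the variables in $U$ from $0$ to $\lambda$ one at a time, \eqref{eq:room} gives $|A(\lambda\mathbf 1_U)|\le2^{|U|}$. By Fact~\ref{fct:julia}, $|P(\lambda\mathbf 1_U)|\le2^{|U|}\lambda\sum_{j\in U}c_j$. Since $P$ is multi-affine,
$$
\lambda^{|T|}|c_T|=\Bigl|\sum_{U\subseteq T}(-1)^{|T\setminus U|}P(\lambda\mathbf 1_U)\Bigr|
\le\lambda\sum_{j\in T}c_j\sum_{U:\,j\in U\subseteq T}2^{|U|}
=2\lambda\cdot3^{|T|-1}\sum_{j\in T}c_j.
$$
\end{itemize}

It remains to prove Item (4). Pairs containing $s$ are covered by Item (2), so let $i,j\ne s$. If $c_i+c_j=0$, then $c_{ij}=0$ by Item (3). Otherwise $G_{\{i,j\}}\not\equiv0$, and its numerator is $(c_i+c_j)\zeta+c_{ij}\zeta^2$. If $\Re c_{ij}<0$, the root $-(c_i+c_j)/c_{ij}$ has positive real part, contradicting Fact~\ref{fct:julia}.
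\end{proof}

\section{The Invariance Theorem}\label{sec:invariance}

For an admissible pair $(a,b)$, define the \emph{effective field}
\begin{equation}\label{eq:mu}
\mu(a,b)=h-10Jb-120J\cdot\frac ab-2\|V\|_{13/b}.
\end{equation}
Our main technical result says that imaginary-time evolution preserves goodness, even if the region expands at any speed below $2\mu$. The perturbation need not be Hermitian.

\begin{theorem}\label{thm:invariance}
Let $v\ge0$, and let $a(\cdot),b(\cdot)$ be $v$-Lipschitz functions on $[0,\beta]$. Assume that $(a(t),b(t))$ is admissible and $2\mu(a(t),b(t))>v$ for all $t$. If $\psi$ is $(a(0),b(0))$-good, then $e^{-tH}\psi$ is $(a(t),b(t))$-good for all $t\in[0,\beta]$.
\end{theorem}

In the next two subsections, $\psi$ is $(a,b)$-critical with contact point $(u,s)$. We scale it so that $\ip{u^{\{s\}}}\psi=1$, and thus $\ip{u^T}\psi=c_T$.

\subsection{The Perturbation}

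\begin{lemma}\label{lem:V}
$|\bra uV\ket\psi|\le2\|V\|_{13/b}\sum_ic_i$.
\end{lemma}
\begin{proof}
The bra $\bra uV_S$ is a linear combination of the bras $\bra{u^T}$ with $T\subseteq S$, and each coefficient has modulus at most $\|V_S\|$. Since $c_\emptyset=0$, Item (3) of Lemma~\ref{lem:coefficients} gives
$$
|\bra uV_S\ket\psi|\le2\|V_S\|\sum_{i\in S}c_i\sum_{T:\,i\in T\subseteq S}(12/b)^{|T|-1}
=2\|V_S\|\,(1+12/b)^{|S|-1}\sum_{i\in S}c_i.
$$
Now use $1+12/b\le13/b$ and sum over $S$.
\end{proof}

\subsection{The Lee--Yang Part}

\begin{lemma}\label{lem:H0}
$-\Re\bra uH_0\ket\psi\ge(h-10Jb-120Ja/b)\sum_ic_i$.
\end{lemma}
\begin{proof}
Let $\alpha_i\in\{a,b\}$ be the depth of $u_i$, and let $\rv_i,\tv_i,\nv_i,\mv_i$ be the vectors of its chart. By Item (1) of Fact~\ref{fct:chart} and $c_\emptyset=0$,
\begin{equation}\label{eq:expand}
-\bra uH_0\ket\psi=\sum_i(g_i\cdot\mv_i)c_i+\sum_{i<j}\Bigl[(\mv_i^\top M_{ij}u_j)c_i+(u_i^\top M_{ij}\mv_j)c_j+(\mv_i^\top M_{ij}\mv_j)c_{ij}\Bigr].
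\end{equation}
We bound the real part of each term, using $c_i\ge0$.

Since $|\nv_i-e_3|\le\alpha_i\le b$, the one-body coefficients satisfy
\begin{equation}\label{eq:onebody}
\Re(g_i\cdot\mv_i)=g_i\cdot\nv_i\ge h-b|g_i|.
\end{equation}
Now fix a pair $i<j$ and drop its subscripts from $M$, $K$, and $w$. We view $\rv$ and $\tv$ as vectors in $\Rbb^2$, and put $\alpha=\alpha_i+\alpha_j$. Then
\begin{equation}\label{eq:linear}
\Re(\mv_i^\top Mu_j)=\sin\alpha_i\cos\alpha_j\,\rv_i^\top K\rv_j-w\cos\alpha_i\sin\alpha_j\ge-w\sin\alpha\ge-2wb.
\end{equation}
The same bound holds for $\Re(u_i^\top M\mv_j)$.

For the last term of \eqref{eq:expand}, let $\Gamma=\mv_i^\top M\mv_j$ and $q=w-\tv_i^\top K\tv_j$. The Lee--Yang condition gives $0\le q\le2w$. We have
\begin{align*}
\Re\Gamma&=w\cos\alpha_i\cos\alpha_j+\sin\alpha_i\sin\alpha_j\,\rv_i^\top K\rv_j-\tv_i^\top K\tv_j\ge w\cos\alpha-(w-q)\ge q-w\alpha^2/2,\\
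\Im\Gamma&=\sin\alpha_i\,\rv_i^\top K\tv_j+\sin\alpha_j\,\tv_i^\top K\rv_j.
\end{align*}
As $\rv_i,\tv_i$ is an orthonormal basis of $\Rbb^2$,
$$
(\rv_i^\top K\tv_j)^2=|K\tv_j|^2-(\tv_i^\top K\tv_j)^2\le w^2-(w-q)^2\le2wq.
$$
Likewise $(\tv_i^\top K\rv_j)^2\le2wq$, so $|\Im\Gamma|\le\alpha\sqrt{2wq}$. By Item (4) of Lemma~\ref{lem:coefficients},
\begin{equation}\label{eq:quadratic}
\Re(\Gamma c_{ij})\ge q\Re c_{ij}-\frac{w\alpha^2}2|c_{ij}|-\alpha\sqrt{2wq}\,|c_{ij}|.
\end{equation}
We distinguish two cases.
\begin{itemize}
\item \fbox{$s\in\{i,j\}$.} Here $\alpha=a+b\le4b/3$. By Item (2) of Lemma~\ref{lem:coefficients} and the AM--GM inequality,
$$
\alpha\sqrt{2wq}\,|c_{ij}|\le2\sqrt{q\Re c_{ij}\cdot\frac{2w\alpha^2}b}\le q\Re c_{ij}+\frac{2w\alpha^2}b.
$$
So the positive term in \eqref{eq:quadratic} absorbs the part that depends on $q$. Using also $|c_{ij}|\le4/b$ and $c_s=1$,
$$
\Re(\Gamma c_{ij})\ge-\frac{4w\alpha^2}b\ge-8wb\ge-8wb\,(c_i+c_j).
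$$
\item \fbox{$s\notin\{i,j\}$.} Here $\alpha=2a$ with $a\le1/3$, and $\sqrt{2wq}\le2w$. By Item (3) of Lemma~\ref{lem:coefficients},
$$
\Re(\Gamma c_{ij})\ge-(2a^2+4a)\,w|c_{ij}|\ge-5aw\cdot\frac{24}b(c_i+c_j).
$$
\end{itemize}
Together with \eqref{eq:linear}, this shows that the bracket in \eqref{eq:expand} has real part at least
$$
-(10b+120a/b)\,w_{ij}(c_i+c_j).
$$
The lemma follows from \eqref{eq:onebody} and $|g_i|+\sum_jw_{ij}\le J$.
\end{proof}

\subsection{Completing the Proof}

Lemmas~\ref{lem:V} and~\ref{lem:H0} give the following inequality, which we state without the normalization.

\begin{proposition}\label{prop:drift}
If $\psi$ is $(a,b)$-critical with contact point $(u,s)$, then
$$
-\Re\frac{\bra uH\ket\psi}{\ip{u^{\{s\}}}\psi}\ge\mu(a,b)\sum_ic_i.
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
Let $\psi_t=e^{-tH}\psi$, which is never zero. Suppose the conclusion fails. Goodness is an open condition, so there is a first time $t_0>0$ at which it fails. By Lemma~\ref{lem:limit}, $\psi_{t_0}$ is $(a(t_0),b(t_0))$-critical. Take a contact point $(u,s)$ and scale $\psi$ so that $\ip{u^{\{s\}}}{\psi_{t_0}}=1$. Put $\mu=\mu(a(t_0),b(t_0))$ and $\omega=-\bra uH\ket{\psi_{t_0}}$.

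We find a zero inside the region at time $t_0-\delta$, for small $\delta>0$. For each $j\ne s$ set $x_j=\tan(v\delta/2)$. By Item (2) of Fact~\ref{fct:chart},
$$
\dep(u_j(x_j))\le a(t_0)-v\delta\le a(t_0-\delta).
$$
Since $\psi_{t_0-\delta}=\psi_{t_0}+\delta H\psi_{t_0}+O(\delta^2)$, its overlap with $\bigotimes_i(\bra{u_i}+x_i\bra{\bar u_i})$ is
$$
\Bigl(-\delta\omega+\frac{v\delta}2\sum_{j\ne s}c_j+O(\delta^2)\Bigr)+x_s\bigl(1+O(\delta)\bigr).
$$
Choose $x_s=O(\delta)$ to make this zero. By Proposition~\ref{prop:drift} and $\mu>v/2$,
$$
\Re x_s\ge\mu\delta+\Bigl(\mu-\frac v2\Bigr)\delta\sum_{j\ne s}c_j-O(\delta^2)\ge\mu\delta-O(\delta^2).
$$
Item (2) of Fact~\ref{fct:chart} now gives, for small $\delta$,
$$
\dep(u_s(x_s))\le b(t_0)-2\mu\delta+O(\delta^2)<b(t_0)-v\delta\le b(t_0-\delta).
$$
So $\psi_{t_0-\delta}$ is not $(a(t_0-\delta),b(t_0-\delta))$-good, contradicting the choice of $t_0$.
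\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The Spectral Gap}\label{sec:gap}

\begin{theorem}\label{thm:gap}
Let $V$ be Hermitian and $b\in(0,1]$, and assume
$$
\mu=h-10Jb-2\|V\|_{13/b}>0.
$$
Then $H$ has a unique ground state $\psi_0$, its spectral gap is at least $2\mu$, and $f_{\psi_0}$ has no zero in the closed unit polydisc. In particular, if $\|V\|_{520J/h}\le h/8$, then this holds with gap at least $h$.
\end{theorem}
\begin{proof}
The last sentence is the case $b=h/(40J)$. In this proof, ``good'' and ``critical'' refer to the pair $(0,b)$, and $\mu=\mu(0,b)$. Let $E_0$ be the ground energy.

First we find a good ground state. The vector $\ket{0^n}$ is good and the good vectors form an open set. So some good $\psi$ is not orthogonal to the ground space. By Theorem~\ref{thm:invariance} with $v=0$, the vectors $e^{-t(H-E_0)}\psi$ are good. They converge to a ground state $\psi_0\ne0$, which is good or critical by Lemma~\ref{lem:limit}. At a contact point we would have $\bra uH\ket{\psi_0}=E_0\ip u{\psi_0}=0$, contradicting Proposition~\ref{prop:drift}. Hence $\psi_0$ is good, which proves the claim about $f_{\psi_0}$.

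Let $\psi_1$ be any eigenvector linearly independent of $\psi_0$, with eigenvalue $E_1$. It remains to show $E_1-E_0\ge2\mu$. As in \cite{BGLW26}, we consider the diameter of the image of $Q=f_{\psi_1}/f_{\psi_0}$. In coordinates, $\Dsf=\Dsf(0,b)$ is a union of $n$ closed polydiscs centered at the origin, and $Q$ is holomorphic and nonconstant near $\Dsf$. Multiplying $\psi_1$ by a complex number, we may assume that $Q(\Dsf)$ has diameter $1$ and contains points $\zeta_+,\zeta_-$ with $\zeta_+-\zeta_-=1$. Then
\begin{equation}\label{eq:strip}
\Re\zeta_-\le\Re Q\le\Re\zeta_+\quad\text{on }\Dsf.
\end{equation}

Fix a sign and let $\chi_\pm=\pm(\zeta_\pm\psi_0-\psi_1)$. This vector is nonzero and not good. By \eqref{eq:strip}, $\chi_\pm+\delta\psi_0$ is good for all $\delta>0$. So $\chi_\pm$ is critical. Let $(u,s)$ be a contact point, with coordinates $z^\pm$ and local coefficients $c_i^\pm$. Then $Q(z^\pm)=\zeta_\pm$, and in the local charts at $u$ we have
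\begin{equation}\label{eq:Qexpand}
\pm(\zeta_\pm-Q)=N_\pm\sum_ic_i^\pm x_i+O(|x|^2),
\qquad N_\pm=\frac{\ip{u^{\{s\}}}{\chi_\pm}}{\ip u{\psi_0}}\ne0.
\end{equation}
By \eqref{eq:strip}, the left side has nonnegative real part when $\Re x_s\ge0$ and the other variables are zero. So $N_\pm$ is real and positive. Put $d_\pm=N_\pm\sum_ic_i^\pm$. Since $\ip u{\psi_1}=\zeta_\pm\ip u{\psi_0}$,
$$
-\bra uH\ket{\chi_\pm}=\pm(E_1-E_0)\,\zeta_\pm\ip u{\psi_0}.
$$
Proposition~\ref{prop:drift} therefore reads $\pm(E_1-E_0)\Re\zeta_\pm\ge\mu d_\pm$. Adding the two signs gives
$$
E_1-E_0\ge\mu\,(d_++d_-).
$$

Finally we show $d_++d_-\ge2$. The function $G(\lambda)=Q(\lambda z^+)-Q(\lambda z^-)$ is holomorphic near the closed unit disc, where $|G|\le1$, and $G(0)=0$. The Schwarz lemma gives $|G(\lambda)|\le|\lambda|$. For real $\lambda\uparrow1$, we combine this with \eqref{eq:Qexpand} and Item (3) of Fact~\ref{fct:chart} to get
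$$
1-\lambda\le\Re(1-G(\lambda))\le\frac{1-\lambda}2(d_++d_-)+O((1-\lambda)^2).
$$
Dividing by $1-\lambda$ and taking the limit finishes the proof.
\end{proof}

\begin{remark}\label{rmk:twolocal}
If $V$ is $2$-local with $\|V\|_1\le\eps$, then $\mu\ge h-10Jb-26\eps/b$. Taking $b=\sqrt{2.6\,\eps/J}$ shows that the gap is at least $2h-65\sqrt{J\eps}$. This choice satisfies $b\le1$ whenever the bound is positive.
\end{remark}

For $k$-local $V$, Theorem~\ref{thm:gap} allows $\|V\|_1$ of order $h(h/J)^{k-1}$. This order cannot be improved.

\begin{proposition}\label{prop:optimal}
Let $k\ge1$ and $h\le J/2$. There exist an $(h,J)$-Lee--Yang Hamiltonian and a Hermitian $k$-local $V$ with $\|V\|_1=3kh(h/J)^{k-1}$ such that the generating polynomial of the ground state has a zero in the open unit polydisc.
\end{proposition}
\begin{proof}
Let $\theta=h/J$ and $n=k$. Take no couplings and $g_i=(\sqrt{J^2-h^2},0,h)$. With $t=\sqrt{(1-\theta)/(1+\theta)}$, the one-qubit ground and excited states are
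$$
\phi_0=\frac{\ket0+t\ket1}{\sqrt{1+t^2}}\qquad\text{and}\qquad\phi_1=\frac{t\ket0-\ket1}{\sqrt{1+t^2}}.
$$
Let $\eps=3kJ\theta^k$ and $V=\eps\bigl(\ket{\phi_1}\bra{\phi_0}^{\otimes k}+\ket{\phi_0}\bra{\phi_1}^{\otimes k}\bigr)$. The ground state is $\phi_0^{\otimes k}-\gamma\phi_1^{\otimes k}$, where $\gamma\in(0,1)$ solves $2\gamma/(1-\gamma^2)=\eps/(kJ)=3\theta^k$. Since $\theta\le1/2$, we have $\gamma>\theta^k$.

On the diagonal $z_1=\dots=z_k=z$, the generating polynomial is a positive multiple of $(1+tz)^k-\gamma(t-z)^k$. This is positive at $z=0$. It is negative at $z=-1$, because $\frac{1-t}{1+t}\le\frac{1-t^2}{1+t^2}=\theta$.
\end{proof}

\subsection{Zero-Freeness at All Temperatures}\label{sec:zeros}

From now on, $\kappa_*=6\cdot10^6\,(J/h)^2$.

\begin{theorem}\label{thm:zeros}
Let $V$ be any perturbation, not necessarily Hermitian, with $\|V\|_{\kappa_*}\le h/8$. Then $\tr e^{-\beta H}\ne0$ for all $\beta\ge0$.
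\end{theorem}

High temperatures are handled by a standard cluster expansion, which we give in Appendix~\ref{app:high}.

\begin{fact}\label{fct:high}
Theorem~\ref{thm:zeros} holds for $\beta\le\beta_0$, where $\beta_0=1/(200J)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Assume $\beta\ge\beta_0$. Put $\theta=h/J$ and $a_*=\theta^2/(2\cdot10^5)$, and define
$$
a(t)=\frac{\theta h}{1000}\min\{t,\beta_0\}\qquad\text{and}\qquad b(t)=\frac{a_*}2+h\min\{t,\beta_0\}.
$$
Both functions are $h$-Lipschitz, and $a(\beta)=a_*$. At all times, $a/b\le\theta/1000$, $b\le\theta/100$, and $13/b\le26/a_*\le\kappa_*$. So the pair is admissible, and \eqref{eq:mu} gives
$$
\mu(a(t),b(t))\ge h\,(1-0.1-0.12-0.25)>h/2.
$$
Thus Theorem~\ref{thm:invariance} applies with $v=h$.

Let $r=R(a_*)$ and $|y_i|\le1/r$ for all $i$. The product vector $\psi=\bigotimes_i(\ket0+y_i\ket1)$ has $f_\psi(z)=\prod_i(1+y_iz_i)$, which is nonzero when all $|z_i|<r$. So $\psi$ is $(0,a_*/2)$-good, and $e^{-\beta H}\psi$ is $(a_*,b(\beta))$-good. Hence the multi-affine polynomial
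$$
\Phi(z,y)=\sum_{p,p'\in\{0,1\}^n}\bra pe^{-\beta H}\ket{p'}\prod_iz_i^{p_i}y_i^{p_i'}
$$
is nonzero whenever $|z_i|\le r$ and $|y_i|\le1/r$ for all $i$.

We finish by Asano contraction. Write $\Phi=A+Bz_1+Cy_1+Dz_1y_1$ and fix the other variables in their discs. Substituting $z_1=r\zeta$ and $y_1=\zeta/r$ gives the polynomial $A+(Br+C/r)\zeta+D\zeta^2$, which has no root with $|\zeta|\le1$. So $|D|<|A|$, and $A+D\ne0$. Now $A+D$ is a multi-affine polynomial in the remaining variables that is nonzero on the same discs. Repeating the step for $i=2,\dots,n$ leaves the nonzero number $\sum_p\bra pe^{-\beta H}\ket p$.
\end{proof}

Since $V$ may be complex, the theorem also covers complex couplings and complex temperatures. Let $H_{\mathsf f}=-\sum_ih_iZ_i$ and
$$
H(\zeta)=H_{\mathsf f}+\zeta\,(H-H_{\mathsf f}).
$$

\begin{corollary}\label{cor:complex}
Assume $\|V\|_{\kappa_*}\le h/32$ and put $\eta=h/(48\kappa_*J)$. The following holds for all $\beta\ge0$.
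\begin{itemize}
\item[(1)] $\tr e^{-\beta H(\zeta)}\ne0$ for all $\zeta\in\Cbb$ within distance $\eta$ of $[0,1]$.
\item[(2)] $\tr e^{-\beta(1+\delta)H}\ne0$ for all $\delta\in\Cbb$ with $|\delta|\le\eta$.
\end{itemize}
\end{corollary}
\begin{proof}
Write $\zeta=\zeta_0+\delta$ with $\zeta_0\in[0,1]$ and $|\delta|\le\eta$. Then $H_{\mathsf f}+\zeta_0(H_0-H_{\mathsf f})$ is $(h,J)$-Lee--Yang. The rest of $H(\zeta)$ is $\zeta V+\delta(H_0-H_{\mathsf f})$. The bound \eqref{eq:H0norm} also holds for $H_0-H_{\mathsf f}$, so this remainder has $\kappa_*$-norm at most $h/16+3\kappa_*J\eta=h/8$. Item (1) follows from Theorem~\ref{thm:zeros}. For Item (2), apply the same estimate to the perturbation $(1+\delta)V+\delta H_0$ of $H_0$.
\end{proof}

\subsection{A Deterministic Algorithm}\label{sec:algorithm}

The \emph{interaction graph} joins two qubits if some nonzero term of $H_0$ or $V$ acts on both. Let $\Delta$ be its maximum degree. We use the following lemma of Barvinok.

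\begin{lemma}[{\cite[Lemma 2.2.3]{Bar16}}]\label{lem:barvinok}
For $\rho\in(0,1)$ there are an explicit polynomial $\pi$ and a number $r>1$ such that $\pi(0)=0$, $\pi(1)=1$, and, for all $|z|\le r$,
$$
-\rho\le\Re\pi(z)\le1+2\rho\qquad\text{and}\qquad|\Im\pi(z)|\le2\rho.
$$
\end{lemma}

\begin{theorem}\label{thm:algorithm}
Let $k\ge2$, and let $V$ be Hermitian and $k$-local with $\|V\|_{\kappa_*}\le h/32$. Given $\beta\ge0$ and $\xi\in(0,1/2)$, a deterministic algorithm computes $\ln\tr e^{-\beta H}$ to additive error $\xi$. Up to a polynomial factor in the input length, its running time is
$$
\Lambda^{O(k\log(\Delta+2))},\qquad\text{where }\Lambda=n(1+\beta J)/\xi.
$$
The implied constant depends only on $J/h$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:barvinok} with $\rho=\eta/3$. By Item (1) of Corollary~\ref{cor:complex}, the function $\Psi(z)=\ln\tr e^{-\beta H(\pi(z))}$ is holomorphic on $|z|\le r$. We take the branch with $\Psi(0)$ real, so that $\Psi(0)\ge0$ and $\Re\Psi(1)=\ln\tr e^{-\beta H}$. On this disc $\|H(\pi(z))\|\le8nJ$, and so $\Re\Psi\le n(1+8\beta J)$. By Carath\'eodory's inequality, the $\ell$-th Taylor coefficient of $\Psi$ has modulus at most $2n(1+8\beta J)r^{-\ell}$ for $\ell\ge1$. Hence truncating at order $m=O(\log\Lambda)$ gives $\Psi(1)$ to within $\xi/2$. Since $\pi(0)=0$, it suffices to compute the power series $\ln\tr e^{-\beta H(\zeta)}$ up to order $m$.

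For $A\subseteq[n]$, let $H_A(\zeta)$ be the operator on the qubits in $A$ that keeps only the terms of $H(\zeta)$ supported in $A$. Define the power series
$$
L_A=\ln\tr e^{-\beta H_A(\zeta)}\qquad\text{and}\qquad\widehat L_A=\sum_{B\subseteq A}(-1)^{|A\setminus B|}L_B.
$$
Then $L_{[n]}=\sum_A\widehat L_A$. Two kinds of sets can be left out of this sum.
\begin{itemize}
\item \fbox{$A$ is disconnected.} Split $A$ into nonempty parts $A_1,A_2$ with no edge between them. Then $L_B=L_{B\cap A_1}+L_{B\cap A_2}$ for all $B\subseteq A$, so $\widehat L_A=0$.
\item \fbox{$|A|>km$.} Give each term of $H-H_{\mathsf f}$ its own variable in place of $\zeta$. Consider a nonconstant monomial whose terms cover a set $U$ of qubits. Because $H_{\mathsf f}$ is one-body, this monomial has the same coefficient in every $L_B$ with $B\supseteq U$, and coefficient zero in the others. So it occurs in $\widehat L_A$ only if $A=U$. A monomial of degree at most $m$ covers at most $km$ qubits. The constant term of $L_B$ is additive over qubits, so it contributes only when $|A|=1$. Thus $\widehat L_A$ vanishes up to order $m$.
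\end{itemize}
There are $n(\Delta+2)^{O(km)}$ connected sets of size at most $km$, and they can be listed in time polynomial in this bound. For each subset $B$ of such a set, $e^{-\beta H_B(\zeta)}$ modulo $\zeta^{m+1}$ is read off from the exponential of a block bidiagonal matrix of size $(m+1)2^{|B|}$. That matrix has norm $O(\beta Jkm)$, and each trace has constant term at least $1$. So a number of bits of precision polynomial in $k$ and $\Lambda$ suffices throughout, and the stated running time follows.
\end{proof}

\begin{remark}
We have $E_0-(n\ln2)/\beta\le-\beta^{-1}\ln\tr e^{-\beta H}\le E_0$. Taking $\beta=n/\delta$ and $\xi=1/4$ gives the ground energy to additive error $\delta$. For fixed $k$, $\Delta$, and $J/h$, this takes time polynomial in $n$ and $J/\delta$.
\end{remark}

\subsection{Frustrated Antiferromagnets}\label{sec:antiferro}

We close with a family that contains the $J_1$--$J_2$ model. Let $G$ be a bipartite graph with sides $A,B$ and maximum degree $d$. Let $G'$ be \emph{any} graph on the same vertices, with maximum degree $d'$. For real $\lambda$, consider
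$$
H=\sum_{\{i,j\}\in E(G)}\sigma_i\cdot\sigma_j+\lambda\sum_{\{i,j\}\in E(G')}\sigma_i\cdot\sigma_j-h\sum_{i\in A}Z_i+h\sum_{i\in B}Z_i.
$$

\begin{corollary}
The spectral gap of $H$ is at least $2h-65\sqrt{3|\lambda|d'(h+d)}$. If $|\lambda|\le h^3/(6\cdot10^8\,d'(h+d)^2)$, then Corollary~\ref{cor:complex} and Theorem~\ref{thm:algorithm} apply to a unitary conjugate of $H$.
\end{corollary}
\begin{proof}
Conjugate by $\prod_{i\in B}X_i$. The field becomes $-h\sum_iZ_i$, and each edge of $G$ contributes $-(Z_iZ_j+Y_iY_j-X_iX_j)$. Together these form an $(h,h+d)$-Lee--Yang Hamiltonian. The edges of $G'$ form a $2$-local perturbation with $\|V\|_1\le3|\lambda|d'$. The first claim is Remark~\ref{rmk:twolocal}. The second follows from $\|V\|_{\kappa_*}\le3|\lambda|d'\kappa_*\le h/32$.
\end{proof}

\appendix

\section{The High-Temperature Case}\label{app:high}

\begin{proof}[Proof of Fact~\ref{fct:high}]
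Write $H=\sum_SH_S$, collecting the terms by support, and put $x_S=e^{\beta\|H_S\|}-1$. By \eqref{eq:H0norm}, for every qubit $i$,
$$
\sum_{S\ni i}(2e)^{|S|}\|H_S\|\le3(2e)^2J+2e\cdot h/8\le90J.
$$
For $\beta\le1/(200J)$ this gives $\beta\|H_S\|\le0.1$, and so $x_S\le1.1\beta\|H_S\|$. Hence
\begin{equation}\label{eq:KP}
\sum_{S\ni i}(2e)^{|S|}x_S\le\ln2.
\end{equation}

For a family $\Fcal$ of supports, let $W(\Fcal)$ be the sum of those terms in the exponential series of $2^{-n}\tr e^{-\beta H}$ in which exactly the $H_S$ with $S\in\Fcal$ occur. Equivalently,
$$
W(\Fcal)=\sum_{\Fcal'\subseteq\Fcal}(-1)^{|\Fcal\setminus\Fcal'|}\,2^{-n}\tr\exp\Bigl(-\beta\sum_{S\in\Fcal'}H_S\Bigr).
$$
The first description gives $|W(\Fcal)|\le\prod_{S\in\Fcal}x_S$. The second shows that $W$ factors over the connected components of $\Fcal$, where two sets are adjacent if they intersect. So $2^{-n}\tr e^{-\beta H}=\sum_\Fcal W(\Fcal)$ is a polymer partition function. Its polymers are the nonempty connected families, and two polymers are compatible if their unions are disjoint. By the Koteck\'y--Preiss criterion \cite{KP86}, it is nonzero provided that
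$$
\sum_{\text{polymers }\Fcal\text{ covering }i}|W(\Fcal)|\,e^{|\bigcup\Fcal|}\le1\qquad\text{for every }i\in[n].
$$

To check this, let $T_m$ be the maximum over $i$ of the sum of $\prod_{S\in\Fcal}e^{|S|}x_S$, taken over the empty family and all polymers with at most $m$ sets that cover $i$. Then $T_0=1$. If we remove from a polymer the sets that contain $i$, the remaining components are disjoint, and each meets a removed set. Therefore
$$
T_m\le\max_i\prod_{S\ni i}\bigl(1+e^{|S|}x_S\,T_{m-1}^{|S|}\bigr).
$$
By \eqref{eq:KP} and induction, $T_m\le2$ for all $m$. Subtracting the empty family gives the criterion.
\end{proof}

\end{document}
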